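\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathcal M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\UU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
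\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The smallest diameter of a common tile of several lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the least possible diameter of the support of a function of non-zero integral that tiles $\RR^d$ with each of $N$ given lattices. For every family of lattices we bound $D$ in terms of the densities of the dual lattices in linear subspaces. The bound is sharp, up to a factor depending only on $d$, whenever the dual lattices meet pairwise only at the origin. For almost every choice of $N$ rotates of $\ZZ^d$, $d\ge2$, we prove that $D=2(N/\omega_d)^{1/d}+O_d(1)$, where $\omega_d$ is the volume of the unit ball.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.4em}

\section{Introduction to the problem of a small common tile}

Steinhaus asked for a plane set which is a fundamental domain of every rotate of $\ZZ^2$. If we keep only finitely many lattices and allow functions in place of sets, then solutions always exist, and the problem is to decide how small they can be.

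A function $f\in L^1(\RR^d)$ \emph{tiles} with a lattice $\Lambda$ (always of full rank) if $\sum_{\lambda\in\Lambda}f(x-\lambda)$ is constant almost everywhere. A \emph{common tile} of $\Lambda_1,\dots,\Lambda_N$ is a real function with $\int f\ne0$ that tiles with each of them. Put $e(t)=e^{2\pi it}$ and $\ft f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, and write
$$
L_i=\Lambda_i^*,\qquad Z=L_1\cup\dots\cup L_N
$$
for the dual lattices and their union. Then $f$ is a common tile exactly when $\ft f(0)\ne0$ and $\ft f=0$ on $Z\setminus\{0\}$. We study
$$
D=\inf\{\diam\supp f:\ f\text{ is a common tile of }\Lambda_1,\dots,\Lambda_N\}.
$$
Throughout, $B_r$ is the closed ball of radius $r$ about $0$ and $\omega_d=|B_1|$. The positive constants $c_d,C_d$ depend only on $d$ and may change from line to line.

\subsection{Previous results}

If the lattices have uniformly bounded fundamental domains, convolving their indicator functions gives $D=O(N)$. Kolountzakis and Wolff \cite{KW} proved that $D\ge c_dN^{1/d}$ for lattices of volume $1$ with
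\begin{equation}\label{kw}
\Lambda_i\cap\Lambda_j=\{0\}\qquad(i\ne j).
\end{equation}
Kolountzakis and Papageorgiou \cite[Question 1]{KP} asked about the gap between these bounds. They gave families with bounded fundamental domains, satisfying \eqref{kw}, for which $D\ge c_dN$ \cite[Theorem 2.3]{KP}. In their example many points of $Z$ lie on one line through the origin.

Lai \cite{Lai} recently reached the other extreme. For every $d\ge2$ that paper constructs families of volume $1$, satisfying \eqref{kw}, with a nonnegative common tile of diameter $O(N^{1/d})$. In the plane it also finds such families with bases close to suitably chosen bases of prescribed lattices. In both \cite{KP} and \cite{Lai} the lattices are constructed for the purpose. These results do not give the size of $D$ for a family fixed in advance, and for $N$ typical rotates of $\ZZ^d$ we know of no earlier upper bound $o(N)$.

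\subsection{Structure of this paper}

The main results are stated in \S\ref{s:results}. Theorem \ref{th:main} gives an upper bound for every family, and a matching lower bound when the duals intersect trivially. Theorem \ref{th:sharp} gives the exact leading term for generic families.

In \S\ref{s:finite} we count dimensions to produce exponential polynomials that vanish on $Z$. As a by-product, Theorem \ref{th:volume} answers \cite[Question 3]{KP} on the measure of the support.

In \S\ref{s:roots} we approximate the lattices by rational ones. This turns $Z$ into a finite set of torsion points, to which theorems of Mart\'{\i}nez \cite{Mar} apply.

An exponential polynomial that vanishes on $Z\setminus\{0\}$ also vanishes at $0$, so these sections do not yet produce a common tile. We construct one in \S\ref{s:tile}, by descending through subspaces of smaller and smaller dimension.

\section{The diameter of common tiles}\label{s:results}

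Let $U\subseteq\RR^d$ be a linear subspace of dimension $k\ge1$. Write $\dens_UL$ for the number of points of a lattice $L$ per unit $k$-dimensional volume of $U$. This is $1/\vol(L\cap U)$ if $L\cap U$ spans $U$, and $0$ otherwise. Define $\Delta_0=1$ and
$$
\Delta_k=\sup_{\dim U=k}\ \sum_{i=1}^N\dens_UL_i,\qquad
\rho_k=\max_{1\le j\le k}\Delta_j^{1/j}\qquad(1\le k\le d).
$$
In particular $\Delta_d=\sum_i\vol\Lambda_i$.

Let $\mu$ be the largest covering radius of the $\Lambda_i$, so that their Voronoi cells lie in $B_\mu$. The covering radius of a lattice times the length of a shortest non-zero dual vector lies between $1/2$ and $C_d$ (see \cite{Ban}). Hence
\begin{equation}\label{mu}
\mu\le C_d\Delta_1,\qquad \dens_UL_i\le C_d\,\mu^{\dim U}.
\end{equation}

\begin{theorem}\label{th:main}
Let $\Lambda_1,\dots,\Lambda_N$ be any lattices in $\RR^d$.

{\rm(a)} We have $D\le C_d\max_{1\le k\le d}\Delta_k^{1/k}$.

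{\rm(b)} If $\Lambda_i^*\cap\Lambda_j^*=\{0\}$ for $i\ne j$, then $D\ge c_d\max_{1\le k\le d}\Delta_k^{1/k}$.
\end{theorem}

\begin{theorem}\label{th:sharp}
If $d\ge2$ and the sum $\Lambda_1+\dots+\Lambda_N$ is direct, then
$$
2\Big(\frac{\Delta_d}{\omega_d}\Big)^{1/d}-2\mu\ \le\ D\ \le\ 2\Big(\frac{\Delta_d}{\omega_d}\Big)^{1/d}+C_d\,\rho_{d-1}.
$$
\end{theorem}

\begin{corollary}\label{co:generic}
Let $d\ge2$. Take $N$ lattices of volume $1$ and covering radius at most $\mu$, and rotate each of them. For almost every $N$-tuple of rotations,
$$
\big|D-2(N/\omega_d)^{1/d}\big|\le C_d\,\mu .
$$
In particular $D=2(N/\omega_d)^{1/d}+O_d(1)$ for almost all $N$-tuples of rotates of $\ZZ^d$.
\end{corollary}

\begin{proof}
Outside countably many null sets of rotations, the sum is direct and no proper subspace $U$ has $\dens_UL_i>0$ for two values of $i$. Then $\rho_{d-1}\le C_d\mu$ by \eqref{mu}.
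\end{proof}

\begin{corollary}\label{co:plane}
For all lattices of volume $1$ in $\RR^2$ satisfying \eqref{kw}, we have $D\asymp\max\{\sqrt N,\Delta_1\}$. For all rotates of $\ZZ^d$ satisfying \eqref{kw}, we have $D\asymp_d\rho_d$.
\end{corollary}

\begin{proof}
In the first case $L_i$ is $\Lambda_i$ turned by a right angle, and in the second $L_i=\Lambda_i$. So both parts of Theorem \ref{th:main} apply.
\end{proof}

Thus, in the plane, the collinearity used in \cite{KP} is the only thing that can keep the Kolountzakis--Wolff bound from being sharp.

\begin{remark}
The hypothesis in Theorem \ref{th:main}(b) cannot be dropped, since the unit square tiles with the lattice generated by $(1,0)$ and $(t,1)$ for every $t$. For $d\ge3$ it cannot be replaced by \eqref{kw} either: the families of \cite{Lai} have $\Delta_1\ge N$ and $D=O(N^{1/d})$. We do not determine the order of $D$ when the duals intersect.
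\end{remark}

\begin{remark}
Our tiles are smooth but may change sign, and Corollary \ref{co:generic} has no analogue for nonnegative tiles that is valid for almost all families. Suppose a convergent sequence of families has nonnegative common tiles of integral $1$ supported in $B_R$. Smoothing a weak limit shows that the limit family has $D\le2R$. So, for all families in some neighbourhood of the example of \cite{KP}, every nonnegative common tile has diameter at least $c_dN$.
\end{remark}

\begin{question}
Do $N$ independent random rotates of $\ZZ^d$ have a nonnegative common tile of diameter $O(N^{1/d})$, with probability tending to $1$?
\end{question}

We shall often pass to a subspace $U\ne\{0\}$. Let $I_U=\{i:\dens_UL_i>0\}$. The \emph{section} of our family by $U$ consists of the lattices in $U$ whose duals in $U$ are $L_i\cap U$, $i\in I_U$. Its numbers $\Delta_j$ do not exceed those of the original family.

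\section{Finitely supported tiles of level zero}\label{s:finite}

\subsection{Counting dimensions}

Let $\Gamma$ be a finitely generated dense subgroup of $\RR^d$ containing all the $\Lambda_i$, and let $d+n$ be its rank. Choose a homomorphism $\tau:\Gamma\to\RR^n$ whose graph is a lattice of volume $1$ in $\RR^{d+n}$. Put $\Gamma_T=\{\gamma\in\Gamma:\|\tau\gamma\|_\infty\le T/2\}$. As $\Gamma$ is dense, the subspace $\{0\}\times\RR^n$ is dense, hence equidistributed, modulo this lattice. This gives the usual density formula for cut-and-project sets:
\begin{equation}\label{weyl}
\#(\Gamma_T\cap\Omega)=(|\Omega|+o(1))\,T^n\qquad(T\to\infty)
\end{equation}
for every bounded $\Omega\subseteq\RR^d$ with boundary of measure zero.

Let $\CC[\Gamma]$ be the convolution ring of finitely supported functions on $\Gamma$, and put $\ft p(\xi)=\sum_\gamma p(\gamma)e(-\gamma\cdot\xi)$. Let $\Lambda\subseteq\Gamma$ be a lattice and $E=c+\Lambda^*$, with $c$ fixed. For a function $g$ on $\Gamma$ whose support is bounded in $\RR^d$, define a function on $\Gamma/\Lambda$ by
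$$
(\Sigma_Eg)(x+\Lambda)=\sum_{\gamma\in x+\Lambda}g(\gamma)e(-\gamma\cdot c).
$$
The map $\Sigma_E:\CC[\Gamma]\to\CC[\Gamma/\Lambda]$ is a ring homomorphism. Distinct characters of $\Lambda^*$ are linearly independent, so $\Sigma_Ep=0$ if and only if $\ft p=0$ on $E$. Recall that $\CC[\Gamma/\Lambda]$ has no zero divisors when $\Gamma/\Lambda$ is torsion-free.

Call $g$ \emph{null} if it sums to zero on every coset of every $\Lambda_i$. For $p\in\CC[\Gamma]$ this means that $\ft p=0$ on $Z$. These equations have integer coefficients, so a finite set that supports a non-zero null function supports one with integer values.

\begin{lemma}\label{lm:count}
For any ball $K$, at most $(\Delta_d+o(1))T^n$ cosets of the lattices $\Lambda_i$ meet $\Gamma_T\cap K$. If $|K|>\Delta_d$, then $K$ supports a non-zero null $p\in\CC[\Gamma]$.
\end{lemma}

\begin{proof}
Each point of $\Gamma_T\cap K$ is moved into the closed Voronoi cell of $\Lambda_i$ by one of finitely many vectors of $\Lambda_i$, and it lands in $\Gamma_{T+O(1)}$. Now \eqref{weyl} gives the first claim. If $|K|>\Delta_d$ and $T$ is large, the unknowns $p(\gamma)$, $\gamma\in\Gamma_T\cap K$, outnumber the equations.
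\end{proof}

We shall use the following \emph{cut-off} twice. It is the boundary argument familiar from Garden of Eden theorems for linear cellular automata \cite{CC}. Fix a ball $K$ and finitely many lattices in $\Gamma$. Choose $b$ so that $2\|\tau\lambda\|_\infty\le b$ for all their vectors $\lambda$ of length at most $\diam K$. By \eqref{weyl} the set
$$
\partial_T=(\Gamma_{T+b}\setminus\Gamma_T)\cap K
$$
has $o(T^n)$ points. Suppose $g$ is supported in $K$ and vanishes on $\partial_T$. Then $g\one_{\Gamma_T}$ belongs to $\CC[\Gamma]$. It equals $g$ on each coset of these lattices that meets $\Gamma_T\cap K$, and it vanishes on all their other cosets.

\begin{lemma}\label{lm:discrete}
If $f$ is a compactly supported common tile and $\epsilon>0$, then $\supp f+B_\epsilon$ supports a non-zero null $p\in\CC[\Gamma]$.
\end{lemma}

\begin{proof}
Let $x_0\in\supp f$ have maximal norm and let $B=x_0+B_{\epsilon/2}$. We claim that the functions $f*\psi$, with $\psi$ continuous and supported in $B_\epsilon$, take arbitrary values on any finite subset of $B$.

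If not, there are a finite non-empty $\Phi\subseteq B$ and numbers $a_x\ne0$ with
$$
\sum_{x\in\Phi}a_xf(x-s)=0\quad\text{for almost every }s\in B_\epsilon.
$$
Choose a unit vector $u$ near $x_0/|x_0|$ for which the numbers $x\cdot u$, $x\in\Phi$, are distinct. Let $x_1\in\Phi$ minimize $x\cdot u$ and let $y\in\supp f$ maximize $y\cdot u$. As $u\to x_0/|x_0|$ we have $y\to x_0$, so we may assume $|x_1-y|<\epsilon$. For $s$ near $x_1-y$ all terms with $x\ne x_1$ vanish, because $(x-s)\cdot u>y\cdot u$. Hence $f=0$ almost everywhere near $y$, a contradiction.

If $\int\psi=0$, the restriction of $f*\psi$ to $\Gamma$ is null. By the claim these functions restrict to a space of dimension at least $\#(\Gamma_T\cap B)-1$ on $\Gamma_T\cap B$. Take a ball $K\supseteq\supp f+B_\epsilon$. For large $T$ that dimension exceeds $\#\partial_T$, so one of these functions, $g$, vanishes on $\partial_T$ but not on $\Gamma_T\cap B$. Put $p=g\one_{\Gamma_T}$.
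\end{proof}

\subsection{Lattices with a direct sum}

\begin{definition}
Let $M$ be a lattice and $E=c+M$. An exponential polynomial $P$ is \emph{non-degenerate on $E$} if
\begin{equation}\label{nondeg}
P(c+\nu)=\sum_{a=1}^sb_a\chi_a(\nu)\qquad(\nu\in M),
\end{equation}
where $s\ge1$, all $b_a\ne0$, and the $\chi_a$ are unitary characters of $M$ such that $\chi_a/\chi_{a'}$ has infinite order for $a\ne a'$.

The family $\Lambda_1,\dots,\Lambda_N$ is \emph{separated at radius $r$} if $Z$ is the union of a finite list of cosets $E=c+M$, each $M$ a full-rank sublattice of some $L_i$, with the following property. For each $E$ there is an exponential polynomial $P_E$, with frequencies in $B_r$, which is non-degenerate on $E$ and vanishes on the other cosets of the list.
\end{definition}

If $E=c+\Lambda^*$, the group $\Gamma/\Lambda$ is torsion-free and $\Sigma_Ep\ne0$, then $\ft p$ is non-degenerate on $E$.

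When the sum of the $\Lambda_i$ is direct we may take $\Gamma=\Lambda_1\oplus\dots\oplus\Lambda_N\oplus\ZZ v$, for a generic vector $v$. We do so in the rest of this subsection.

\begin{lemma}\label{lm:direct}
Suppose the sum of the $\Lambda_i$ is direct and $p\in\CC[\Gamma]$ is non-zero and null.

{\rm(a)} If $\supp p\subseteq B_r$, the family is separated at radius $r$.

{\rm(b)} We have $|\supp p+B_\mu|\ge\Delta_d$.
\end{lemma}

\begin{proof}
Let $p_i$ be the restriction of $p$ to a coset of $\bigoplus_{j\ne i}\Lambda_j$ that meets $\supp p$. Then $\Sigma_{L_j}p_i=0$ for $j\ne i$. Also $\Sigma_{L_i}p_i\ne0$, since $\supp p_i$ meets each coset of $\Lambda_i$ at most once. As $\Gamma/\Lambda_i$ is torsion-free, (a) holds with $P_{L_i}=\ft{p_i}$.

Let $W_i$ be the open Voronoi cell of $\Lambda_i$, and let $g_i$ be supported in $\Gamma_T\cap W_i$. The map $(g_1,\dots,g_N)\mapsto\sum_ip_i*g_i$ is injective. Indeed, if the sum is zero, applying $\Sigma_{L_i}$ gives $\Sigma_{L_i}g_i=0$, and so $g_i=0$. The functions in the image are supported in $\Gamma_{T+O(1)}\cap(\supp p+B_\mu)$. Comparing dimensions by \eqref{weyl} gives (b).
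\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:sharp}]
Let $f$ be a compactly supported common tile. Lemmas \ref{lm:discrete} and \ref{lm:direct}(b) give $|\supp f+B_{\mu+\epsilon}|\ge\Delta_d$ for every $\epsilon>0$. By the isodiametric inequality, $\omega_d(\tfrac12\diam\supp f+\mu)^d\ge\Delta_d$.
\end{proof}

\subsection{The measure of the support}

Question 3 of \cite{KP} asks whether lattices with volumes in $[1/2,2]$ have a common tile that vanishes outside a set of measure $o(N^d)$. For $d\ge2$ the answer is yes, by the next theorem, which is not used later. The bound is sharp for two incommensurable lattices on the line, by a result of Etkind and Lev \cite{EL}.

\begin{theorem}\label{th:volume}
For any lattices and any $\epsilon>0$ there is a bounded, compactly supported common tile $f\ge0$ with $|\{f\ne0\}|\le\sum_i\vol\Lambda_i+\epsilon$.
\end{theorem}

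\begin{proof}
Consider the common tiles supported in $B_R$ with $\int f=1$ and $0\le f\le A$. For large $R$ and large $A>1/\epsilon$ they form a non-empty, convex, weakly compact subset of $L^2(B_R)$. Let $f$ be an extreme point. Since $|\{f=A\}|\le\epsilon$, it suffices to show that $\Omega=\{\delta<f<A-\delta\}$ has measure at most $\Delta_d$ for every $\delta>0$.

The average of $\#(\Gamma_T\cap(\Omega-x))$ over $x\in B_1$ is the sum over $\Gamma_T$ of the continuous function $\omega_d^{-1}\one_\Omega*\one_{B_1}$. By \eqref{weyl} it equals $(|\Omega|+o(1))T^n$. Suppose $|\Omega|>\Delta_d$ and fix a large $T$. By the count in Lemma \ref{lm:count}, with $K=B_{R+1}$, the set $\Gamma_T\cap(\Omega-x)$ supports a non-zero real null function for a set of $x\in B_1$ of positive measure. Only finitely many such sets occur, so one function $p$ works for all $x$ in a set $G$ of positive measure.

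The bounded function $g=\sum_\gamma p(\gamma)\one_{G+\gamma}$ vanishes outside $\Omega$. Its transform $\ft p\,\ft{\one_G}$ vanishes on $Z$, but not identically. The functions $f\pm tg$, for small $t$, contradict extremality.
\end{proof}

\section{The problem on roots of unity}\label{s:roots}

\subsection{Interpolation at torsion points}

Let $\GG=(\CC^*)^d\subseteq\mathbb P^d$. A \emph{torsion point} is a point whose coordinates are roots of unity. A \emph{torsion coset} is a translate of a connected algebraic subgroup by a torsion point. Degrees are those of closures in $\mathbb P^d$.

Parts (i) and (ii) below are Theorems 1.3 and 3.4 of Mart\'{\i}nez \cite{Mar}. Part (iii) is due to Chardin and Philippon \cite[Corollaire 3]{CP}; see \cite[Theorem 2.5]{Mar}.

\begin{theorem}\label{th:quoted}
Let $X\subseteq\GG$ be the common zero set of some polynomials of degree at most $m$, $m\ge1$, with algebraic coefficients.

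{\rm(i)} The torsion points of $X$ are covered by finitely many torsion cosets contained in $X$, and the degrees of those of dimension $j$ add up to at most $C_dm^{d-j}$.

Let $V$ be an irreducible component of $X$ of dimension $j\ge1$.

{\rm(ii)} If $V$ is not a torsion coset, some polynomial of degree at most $C_dm$ vanishes at all torsion points of $V$, but not identically on $V$.

{\rm(iii)} For each integer $t\ge1$, the restrictions to $V$ of the polynomials of degree at most $dm+t$ form a space of dimension at least $\binom{t+j}{j}\deg V$.
\end{theorem}

We deduce that only torsion cosets can obstruct interpolation at torsion points. The proof bounds a Seshadri constant, a route to interpolation on algebraic groups taken in \cite{FN}. The decreasing chain of zero sets is a standard device from zero estimates in transcendence theory.

\begin{theorem}\label{th:interp}
Let $S\subseteq\GG$ be a finite set of torsion points and let $R\ge1$. Suppose that $\#(S\cap Y)\le R^{\dim Y}\deg Y$ for every torsion coset $Y$, including $\GG$. Then every function on $S$ is the restriction of a polynomial of degree at most $C_dR$.
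\end{theorem}

\begin{proof}
For $d=1$ this is Lagrange interpolation, so let $d\ge2$. Put $m_0=\lceil dR\rceil$ and $m_{s+1}=Cm_s$, where the integer $C$ exceeds $d+1$ and the constant in (ii).

Let $V$ be a component, of dimension $j\ge1$, of a set $X$ as in Theorem \ref{th:quoted} with $m=m_s$. Then
\begin{equation}\label{step}
\text{some polynomial of degree $\le m_{s+1}$ vanishes on $S\cap V$ but not on all of $V$.}
\end{equation}
If $V$ is not a torsion coset this follows from (ii). If it is, this follows from (iii) with $t=m_0$, because $\binom{m_0+j}{j}\deg V>R^j\deg V\ge\#(S\cap V)$.

Let $\mathcal C\subseteq\GG$ be an irreducible curve. Let $X_s$ be the common zero set of all polynomials of degree at most $m_s$ that vanish on $S\cap\mathcal C$. These sets decrease with $s$ and are defined over $\overline\QQ$. Suppose $\mathcal C\subseteq X_d$, and let $j_s$ be the largest dimension of a component of $X_s$ containing $\mathcal C$. Then $d\ge j_0\ge\dots\ge j_d\ge1$, so $j_s=j_{s+1}$ for some $s$. Hence some $V\supseteq\mathcal C$ is a component of both $X_s$ and $X_{s+1}$. This contradicts \eqref{step}.

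So a polynomial of degree at most $m_d$ vanishes on $S\cap\mathcal C$ but not on $\mathcal C$, and B\'ezout's theorem gives
\begin{equation}\label{sesh}
\sum_{z\in S}\operatorname{mult}_z\mathcal C\le m_d\deg\mathcal C.
\end{equation}
Blow up $\mathbb P^d$ at $S$. Let $H$ be the pull-back of a hyperplane, $\mathcal E$ the total exceptional divisor, and $\mathcal K=-(d+1)H+(d-1)\mathcal E$ the canonical class. By \eqref{sesh} the class $m_dH-\mathcal E$ is nef, since the condition is clear for curves contained in or disjoint from $\mathcal E$. Therefore
$$
(dm_dH-\mathcal E)-\mathcal K=d(m_dH-\mathcal E)+(d+1)H
$$
is nef and big. The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz} gives $H^1(dm_dH-\mathcal E)=0$. So the restriction of sections of $dm_dH$ to $\mathcal E$ is onto. This says that polynomials of degree at most $dm_d$ take arbitrary values on $S$.
\end{proof}

\subsection{Rational approximation of the lattices}

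Fix a $\ZZ$-basis of $\Gamma$. For a positive integer $q$, let $\pi_q:\Gamma\to q^{-1}\ZZ^d$ be a homomorphism sending each basis vector to a nearest point. Then $\pi_q\gamma\to\gamma$ for each $\gamma$ as $q\to\infty$. On $\Lambda_i$ the map $\pi_q$ agrees with a linear map $A_{i,q}$, which tends to the identity. Since $A_{i,q}^{-1}\pi_q\gamma\to\gamma$,
\begin{equation}\label{stable}
\gamma\notin\Lambda_i\ \Longrightarrow\ \pi_q\gamma\notin\pi_q\Lambda_i\ \text{ for all large }q.
\end{equation}
For large $q$ put $L_{i,q}=(\pi_q\Lambda_i)^*$, which contains $q\ZZ^d$, and
$$
z(\xi)=\big(e(-\xi_1/q),\dots,e(-\xi_d/q)\big),\qquad S_{i,q}=z(L_{i,q}),\qquad S_q=\bigcup_iS_{i,q}.
$$
Each $S_{i,q}$ is a subgroup of $\GG$ of order $q^d\vol\pi_q\Lambda_i$. The Fourier transform of a finitely supported function on $q^{-1}\ZZ^d$ is a Laurent polynomial in $z$. It vanishes on $S_{i,q}$ exactly when the function sums to zero on each coset of $\pi_q\Lambda_i$.

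\begin{lemma}\label{lm:approx}
{\rm(a)} For all large $q$, every torsion coset $Y$ of dimension $j$ satisfies $\#(S_q\cap Y)\le C_d\Delta_jq^j\deg Y$.

{\rm(b)} If the $L_i$ meet pairwise only at $0$, then $\#S_q=(\Delta_d+o(1))q^d$.
\end{lemma}

\begin{proof}
(a) We may assume $j\ge1$. Let $Y$ be a translate of the subtorus $Y_0$. The maximal compact subgroup of $Y_0$ is $z(U)$, for a rational subspace $U$ of dimension $j$. Then
$$
\#(S_{i,q}\cap Y)\le\#(S_{i,q}\cap Y_0)=[L_{i,q}\cap U:q\ZZ^d\cap U]=q^j\vol(\ZZ^d\cap U)\dens_UL_{i,q}.
$$
A non-zero $j\times j$ minor of a basis matrix of $\ZZ^d\cap U$ counts, up to sign, the points of $Y_0$ at which $j$ given coordinates equal $1$. Its absolute value is therefore at most $\deg Y$. By the Cauchy--Binet formula, $\vol(\ZZ^d\cap U)\le C_d\deg Y$.

It remains to see that $\limsup_q\sum_i\dens_{U_q}L_{i,q}\le\Delta_j$ for any subspaces $U_q$ of dimension $j$. Pass to a subsequence that attains the upper limit, along which $U_q\to U$ and each term converges. If the $i$th term has a positive limit, the groups $A_{i,q}^\top(L_{i,q}\cap U_q)$ are subgroups of $L_i$ of rank $j$ and bounded volume. There are finitely many such subgroups, so one of them, $M$, occurs infinitely often. Then $M\subseteq L_i\cap U$, and the limit is $1/\vol M\le\dens_UL_i$. Now sum over $i$.

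(b) For $i\ne i'$ the group $(\Lambda_i+\Lambda_{i'})/\Lambda_i$ is infinite. By \eqref{stable}, the index of $\pi_q\Lambda_i$ in $\pi_q\Lambda_i+\pi_q\Lambda_{i'}$ tends to infinity. This is also the index of $S_{i,q}\cap S_{i',q}$ in $S_{i,q}$. So the pairwise intersections have $o(q^d)$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Let $f$ be a common tile with $R=\diam\supp f<\infty$, translated so that $\supp f\subseteq B_R$. Let $\dim U=k$ and $I_U\ne\emptyset$. Integrating $f$ along $U^\perp$ gives a function on $U$ with Fourier transform $\ft f|_U$. It is a common tile of the section by $U$, and we apply the preceding constructions to this section.

Lemma \ref{lm:discrete} gives a non-zero, finitely supported null function $p$ with integer values and support in $B_{2R}$. For large $q$ its push-forward by $\pi_q$ is non-zero and supported in $B_{3R}$. After multiplication by a monomial we obtain a non-zero polynomial of degree at most $6kqR$ that vanishes on $S_q$. By Theorem \ref{th:quoted}(i) and Lemma \ref{lm:approx},
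$$
\Big(\sum_i\dens_UL_i+o(1)\Big)q^k=\#S_q\le C_d\sum_{j=0}^{k-1}(qR)^{k-j}\Delta_jq^j.
$$
Hence $\Delta_k\le C_d\sum_{j<k}R^{k-j}\Delta_j$. Induction on $k$ gives $\Delta_k\le C_dR^k$.
\end{proof}

\subsection{Separating an arbitrary family}

\begin{lemma}\label{lm:reduce}
For every $h\in\CC[\Gamma]$ there is a function $\tilde h$ on $\Gamma$, supported in $B_{C_d\rho_d}$ but not necessarily on a finite set, that has the same sum as $h$ on every coset of every $\Lambda_i$.
\end{lemma}

\begin{proof}
Let $h_q$ be the push-forward of $h$ by $\pi_q$. By Lemma \ref{lm:approx}(a), for large $q$ Theorem \ref{th:interp} applies to $S_q$ with $R=C_dq\rho_d$. It gives a function $h_q'$ on $q^{-1}\ZZ^d$, supported in $B_r$ with $r=C_d\rho_d$, that has the same sum as $h_q$ on every coset of every $\pi_q\Lambda_i$.

We seek $\tilde h$ supported in $B_{2r}$. Each required equation is linear and involves finitely many unknowns, so it is enough to solve any finite number of them. Fix a coset $x+\Lambda_i$. For large $q$, the map $\pi_q$ sends it bijectively onto $\pi_qx+\pi_q\Lambda_i$, and only its points in $B_{2r}$ can be sent into $B_r$. By \eqref{stable}, for large $q$ the sum of $h_q$ on the image equals the sum of $h$ on $x+\Lambda_i$. So $(h_q'\circ\pi_q)\one_{B_{2r}}$ satisfies any given finite set of the equations once $q$ is large.
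\end{proof}

\begin{theorem}\label{th:sep}
Every family of lattices in $\RR^d$ is separated at radius $C_d\rho_d$.
\end{theorem}

\begin{proof}
The group $\bar\Lambda_i=\Gamma\cap\QQ\Lambda_i$ is a lattice containing $\Lambda_i$, and $\Gamma/\bar\Lambda_i$ is torsion-free. Split each $L_i$ into its finitely many cosets of $\bar\Lambda_i^*$, and list the distinct cosets obtained. Two of the $\bar\Lambda_i$ are equal if they are commensurable, so no coset in the list contains another.

Fix $E=c+\bar\Lambda_i^*\subseteq L_i$ in the list. Any other member $E'=c'+\bar\Lambda_j^*$ is the common zero set of the functions $e(-\lambda\cdot\xi)-e(-\lambda\cdot c')$, $\lambda\in\bar\Lambda_j$. One of these is not identically zero on $E$. Multiplying one such function for each $E'$, we find $u\in\CC[\Gamma]$ with $\Sigma_Eu\ne0$ and $\Sigma_{E'}u=0$ for all $E'\ne E$.

Let $W$ be the open Voronoi cell of $\bar\Lambda_i$. Consider the space of functions $h=u*g$ with $\supp g\subseteq\Gamma_T\cap W$. It has dimension $(|W|+o(1))T^n$, the map $\Sigma_E$ is injective on it, and the maps $\Sigma_{E'}$ vanish on it. Choose $\tilde h$ as in Lemma \ref{lm:reduce}, depending linearly on $h$. Since $e(-\gamma\cdot c)$ is constant on cosets of $\Lambda_i$, we have $\Sigma_E\tilde h=\Sigma_Eh$. Likewise $\Sigma_{E'}\tilde h=0$.

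Fix a ball $K$ containing $B_{C_d\rho_d}$ and $\supp u+W$. All our $h$ are supported in $\Gamma_{T'}\cap K$, with $T'=T+O(1)$. Use the cut-off for $K$ and the lattices $\bar\Lambda_j$. For large $T$ there is $h\ne0$ such that $\tilde h$ vanishes on $\partial_{T'}$. Then $p=\tilde h\one_{\Gamma_{T'}}$ satisfies $\Sigma_Ep=\Sigma_Eh\ne0$ and $\Sigma_{E'}p=0$. Take $P_E=\ft p$.
\end{proof}

\section{From level zero to a common tile}\label{s:tile}

\begin{theorem}\label{th:descent}
Suppose that for $k=1,\dots,d$ every non-empty section by a $k$-dimensional subspace is separated at radius $r_k$. If $R>\sum_{k=1}^d(r_k+\mu)$, there is a smooth common tile supported in $B_R$.
\end{theorem}

This gives the two remaining bounds.

\begin{proof}[Proof of Theorem \ref{th:main}(a) and of the upper bound in Theorem \ref{th:sharp}]
By Theorem \ref{th:sep}, applied to the sections, we may take $r_k=C_d\rho_k$. Also $\mu\le C_d\rho_1$ by \eqref{mu}. This proves Theorem \ref{th:main}(a). If the sum is direct, Lemmas \ref{lm:count} and \ref{lm:direct}(a) allow any $r_d$ with $\omega_dr_d^d>\Delta_d$. All the other terms are at most $C_d\rho_{d-1}$.
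\end{proof}

To prove Theorem \ref{th:descent} we use $P_E$ to interpolate at the points of $E$ where it is not small. The remaining points will lie in sets that are cheap to remove, or in subspaces of lower dimension.

\subsection{Sparse sets}

Let $\MM(r)$ be the Banach space of Fourier transforms of complex measures on $B_r$, with the total variation norm. It is invariant under translation, and $\MM(r)\MM(r')\subseteq\MM(r+r')$. Moreover $\|FG\|\le\|F\|\,\|G\|$ and $\sup|F|\le\|F\|$.

A set is \emph{$T$-sparse with direction $V$} if it is a union of translates of the linear subspace $V$ at mutual distances at least $T$. We allow $V=\{0\}$ and the empty union.

\begin{lemma}\label{lm:kill}
If $X$ is $T$-sparse and $\dist(\lambda,X)\ge\eta>0$, there is $G\in\MM(C_d/T)$ with $G(\lambda)=1$, $G=0$ on $X$, and $\|G\|$ bounded in terms of $d,T,\eta$.
\end{lemma}

\begin{proof}
After translating, passing to $V^\perp$ and scaling, we may assume $\lambda=0$, $V=\{0\}$ and $T=1$. At most one point $x_0\in X$ has $|x_0|<1/2$. If it exists, the factor
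$$
\frac{e(\xi\cdot x_0/|x_0|)-e(|x_0|)}{1-e(|x_0|)}
$$
vanishes there, equals $1$ at $0$, and has norm at most $1/(2\eta)$.

The other points of $X$, together with $0$, form a $\frac12$-separated set $X'$. By dilating a fixed function we find a Schwartz function $\psi\in\MM(C_d)$ such that $\psi(0)=1$ and $\sum_{x\in X'\setminus\{y\}}|\psi(x-y)|\le\frac12$ for every such set $X'$ and every $y\in X'$. The matrix $(\psi(x-y))$ then has an inverse of norm at most $2$ on $\ell^1(X')$. So some sum $\sum_ya_y\psi(\xi-y)$, with $\sum|a_y|\le2$, equals $1$ at $0$ and vanishes on the rest of $X'$. Multiply the two functions.
\end{proof}

\begin{lemma}\label{lm:near}
Let $M$ be a discrete subgroup of $\RR^d$ and $E=c+M$. Let $X$ be $2T$-sparse with direction $V$, and put $V'=\spn(M\cap V)$. For all small $\eta>0$ the set
$$
\{\lambda\in E:\dist(\lambda,X)<\eta\}+V'
$$
is $T$-sparse with direction $V'$, and it omits $0$ if $X$ does.
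\end{lemma}

\begin{proof}
Only finitely many classes of $M/(M\cap V)$ lie within distance $T$ of $V'$. Let $2\eta$ be less than $T$ and less than the distance from $V$ of each non-zero such class. Suppose $\lambda,\lambda'\in E$ are within $\eta$ of $X$ and $\dist(\lambda-\lambda',V')<T$. The translates of $V$ near them are less than $2T$ apart, so they coincide. Hence $\dist(\lambda-\lambda',V)<2\eta$, which forces $\lambda-\lambda'\in V'$. For the last claim take $\eta<\dist(0,X)$.
\end{proof}

We need the theorem of Evertse, Schlickewei and Schmidt \cite{ESS}. Let $a_1,\dots,a_l\in\CC^*$. In a subgroup of $(\CC^*)^l$ of rank $r$, the equation $a_1x_1+\dots+a_lx_l=1$ has at most $\exp((6l)^{3l}(r+1))$ solutions for which no non-empty subsum on the left vanishes. The bound does not depend on the coefficients. We combine this with the partitions of Laurent \cite{Lau} and with limits of translates, in the manner of Beurling.

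\begin{lemma}\label{lm:small}
Let $M$ be a lattice in a subspace $U$, and let $P$ be non-degenerate on $E=c+M$. There is a finite list $V_1,\dots,V_m$ of proper subspaces of $U$, possibly with repetitions, such that the following holds. For every $T$ there is $\eta>0$ for which $\{\lambda\in E:|P(\lambda)|<\eta\}$ is covered by $m$ sets that are $T$-sparse with directions $V_1,\dots,V_m$.
\end{lemma}

\begin{proof}
Use the notation \eqref{nondeg}, and put $P_J=\sum_{a\in J}b_a\chi_a$ for $J\subseteq\{1,\dots,s\}$. The case $s=1$ is trivial. For a partition $\JJ$ of $\{1,\dots,s\}$ into $t<s$ blocks, let $M_\JJ$ be the subgroup of $M$ on which the characters within each block agree. By non-degeneracy, $V_\JJ=\spn M_\JJ$ is a proper subspace of $U$.

Put $\eta_s=\min|b_a|$. We shall choose positive numbers $\eta_{s-1},\dots,\eta_1$ in this order, with $\eta_t\le\eta_{t+1}/2$. Let $A_\JJ$ be the set of $\nu\in M$ such that
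$$
|P_J(\nu)|<\eta_t\quad\text{and}\quad|P_{J'}(\nu)|\ge\eta_{t+1}/2
$$
for every block $J$ and every non-empty proper subset $J'$ of a block. This set is invariant under $M_\JJ$, and it is empty if some block is a singleton.

The sets $A_\JJ$ cover $\{\nu:|P(c+\nu)|<\eta_1\}$. To see this, take the largest $t$ for which some partition into $t$ blocks has $|P_J(\nu)|<\eta_t$ for all its blocks. Then $t<s$. If $|P_{J'}(\nu)|<\eta_{t+1}/2$ for a non-empty proper subset $J'$ of a block, splitting that block contradicts the maximality of $t$.

Next, for any non-zero coefficients $b_a'$, the system
\begin{equation}\label{system}
\sum_{a\in J}b_a'\chi_a(\kappa)=0\qquad(J\in\JJ)
\end{equation}
has at most $m_0=m_0(s,d)$ solutions $\kappa\in M/M_\JJ$ in which no non-empty proper subsum of an equation vanishes. Indeed, divide each equation by one of its terms and apply \cite{ESS}. The quotients $\chi_a(\kappa)/\chi_{a'}(\kappa)$ within blocks range over a group of rank at most $d$, and they determine $\kappa$ modulo $M_\JJ$.

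Let $Q$ be the finite set of classes in $M/M_\JJ$ at distance less than $T$ from $V_\JJ$. We claim that if $\eta_t$ is small enough, given $T$ and $\eta_{t+1}$, then for each $\nu\in A_\JJ$ at most $m_0$ classes $\kappa\in Q$ have $\nu+\kappa\subseteq A_\JJ$. Otherwise let $\eta_t\to0$ and take offending points $\nu_l$. Along a subsequence the same $m_0+1$ classes occur, and $b_a\chi_a(\nu_l)\to b_a'\ne0$. These classes solve \eqref{system}, with all non-empty proper subsums of modulus at least $\eta_{t+1}/2$. This is impossible.

Choose $\eta_t$ so that the claim holds for all partitions into $t$ blocks. Then each translate $c+\nu+V_\JJ$, $\nu\in A_\JJ$, is at distance less than $T$ from fewer than $m_0$ others. A greedy colouring splits these translates into $m_0$ sets that are $T$-sparse. Take $\eta=\eta_1$.
\end{proof}

\subsection{Descent through the subspaces}

\begin{proof}[Proof of Theorem \ref{th:descent}]
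Fix $\epsilon>0$ so small that the numbers $R_k=\sum_{j>k}(r_j+\mu+\epsilon)$ satisfy $R_0<R$. A \emph{peak function} at $\nu\in Z$ is a function that equals $1$ at $\nu$ and $0$ on the rest of $Z$. We prove the following statement for $k=d,d-1,\dots,0$.

\begin{quote}
$(H_k)$ There are a finite family $\UU$ of subspaces of dimension at most $k$ and an integer $m$ with this property. For every $T$ there are $T$-sparse sets $X_1,\dots,X_m$, none containing $0$, such that the points $\nu\in Z$ outside $\bigcup_sX_s\cup\bigcup\UU$ have peak functions $F_\nu\in\MM(R_k)$ with $\sup_\nu\|F_\nu\|<\infty$.
\end{quote}

We call these points $\nu$ \emph{good}. The bound for the norms may depend on $T$, but $\UU$ and $m$ may not. It is enough to consider large $T$. The statement $(H_d)$ holds with $\UU=\{\RR^d\}$.

Assume $(H_k)$ for some $k\ge0$. By enlarging $\UU$ and its members we may suppose that $\UU$ is non-empty and consists of subspaces of dimension exactly $k$. Let $T$ be large, and take the sets $X_s$ to be $2T$-sparse.

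\emph{Step 1: removing the points outside a subspace.}
For $U\in\UU$ put $Z_U=\bigcup_{i\in I_U}(L_i\cap U)$. Let $\mathcal W_U$ consist of the other members of $\UU$ and the spaces $\spn(L_i\cap U)$, $i\notin I_U$. No member of $\mathcal W_U$ contains $U$. If $k=0$, put instead $Z_U=\{0\}$ and $\mathcal W_U=\emptyset$.

Let $\eta>0$, and let $\lambda\in Z_U$ be at distance at least $\eta$ from all $X_s$ and all $W\in\mathcal W_U$. Each of these sets is $2T$-sparse, and their number does not depend on $T$. So for large $T$ the product of the functions given by Lemma \ref{lm:kill} belongs to $\MM(\epsilon/2)$. Multiply it by $\psi(\xi-\lambda)$, where $\psi\in\MM(\epsilon/2)$ is a fixed Schwartz function with $\psi(0)=1$.

The result $G_\lambda\in\MM(\epsilon)$ equals $1$ at $\lambda$ and vanishes on all $X_s$ and all $W\in\mathcal W_U$. Both $\|G_\lambda\|$ and $\sum_{\nu\in Z}|G_\lambda(\nu)|$ are bounded independently of $\lambda$. Hence
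$$
H_\lambda=G_\lambda-\sum_{\nu\text{ good}}G_\lambda(\nu)F_\nu
$$
converges in $\MM(R_k+\epsilon)$, with norm bounded independently of $\lambda$. It vanishes at the good points and agrees with $G_\lambda$ on the rest of $Z$. Therefore
\begin{equation}\label{H}
H_\lambda(\lambda)=1,\qquad H_\lambda=0\ \text{ on }Z\setminus Z_U.
\end{equation}

\emph{Step 2: new peak functions.}
Let $k\ge1$. Write $Z_U$ as a union of cosets $E=c+M$ with exponential polynomials $P_E$, as in the definition of separation. These choices do not depend on $T$, and we regard $P_E$ as an element of $\MM(r_k)$ on $\RR^d$. Choose $i$ with $M\subseteq L_i$. Let $\phi\in\MM(\mu)$ be the Fourier transform of the uniform probability measure on the Voronoi cell of $\Lambda_i$. It vanishes on $M\setminus\{0\}$. If $\lambda\in E$ is as in Step 1 and $|P_E(\lambda)|\ge\eta$, put
$$
F_\lambda(\xi)=H_\lambda(\xi)\,\frac{P_E(\xi)}{P_E(\lambda)}\,\phi(\xi-\lambda).
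$$
The first factor vanishes on $Z\setminus Z_U$, the second on the other cosets of $Z_U$, and the third on $E\setminus\{\lambda\}$. So $F_\lambda$ is a peak function in $\MM(R_{k-1})$, with norm bounded independently of $\lambda$.

\emph{Step 3: the points that remain.}
Do this for all $U$ and $E$, with $\eta$ small in terms of $T$ and the sets $X_s$. A point of $Z$ that has not received a peak function is of one of four kinds.
\begin{enumerate}
\item It lies in some $X_s$.
\item It lies in $\spn(L_i\cap U)$ for some $U\in\UU$ and $i\notin I_U$. These subspaces have dimension less than $k$.
\item It lies in some $E$ and within $\eta$ of some $X_s$. By Lemma \ref{lm:near}, each pair $E,X_s$ contributes one $T$-sparse set that omits $0$.
\item It lies in some $E\subseteq Z_U$, and either it is within $\eta$ of some $W\in\mathcal W_U$ or $|P_E|<\eta$ there. By Lemmas \ref{lm:near} and \ref{lm:small}, such points are covered by $T$-sparse sets whose number and directions do not depend on $T$. The directions are proper subspaces of $U$.
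\end{enumerate}
From each sparse set in (4) delete the translate through $0$, if there is one. Let the new family $\UU$ consist of the subspaces in (2) and all the directions in (4). Neither this family nor the number of sparse sets depends on $T$. This proves $(H_{k-1})$.

Finally, apply Step 1 to $(H_0)$, with $\lambda=0$ and $\eta<\min_s\dist(0,X_s)$. By \eqref{H} there is a measure on $B_{R_0+\epsilon}$ whose Fourier transform is $1$ at $0$ and vanishes on $Z\setminus\{0\}$. We may take $\epsilon$ so small from the start that $R_0+\epsilon<R$. Convolve this measure with a smooth probability density of small support and take the real part. The result is a smooth common tile supported in $B_R$.
\end{proof}

\end{document}
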